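# Simple Lie algebras generated by extremal elements over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the infinite-dimensional simple Lie algebras generated by pure extremal elements over every field, with no hypothesis on the characteristic or on the extremal geometry. They form five finitary families: linear, unitary, symplectic, orthogonal and quaternionic. We also determine all isomorphisms between them. In finite dimension, the same method shows that every such algebra is a form of a simple quotient of a Chevalley algebra.

## 1. Introduction

A nonzero element $x$ of a Lie algebra $L$ over a field $F$ is *extremal* if there is a linear form $\ell_x$ such that, for all $a,b\in L$,

$$[x,[x,a]]=-2\ell_x(a)x,\tag{1}$$

$$[x,[a,[x,b]]]=-\ell_x([a,b])x+\ell_x(b)[x,a]+\ell_x(a)[x,b].\tag{2}$$

In the usual notation $\ell_x=-g_x$. The other Premet identity follows from (1), (2) and the Jacobi identity. The element $x$ is *pure* if $\ell_x$ cannot be taken to be zero. We call a simple Lie algebra generated by pure extremal elements an *E-algebra*.

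### Previous results

Cohen and Ivanyos [CI1, CI2] showed that the extremal geometry of a finite-dimensional E-algebra has no lines or comes from a spherical building. If the building has rank at least 3, it determines the algebra [CRS, CF1]. Cuypers and Meulewaeter [CM] extended the geometric theory to inner ideals.

In arbitrary dimension, Cuypers and Fleischmann [CF2] characterized the finitary symplectic algebras in characteristic $\ne2$. Cuypers and Oostendorp [CO] characterized the finitary special linear and unitary algebras, *assuming* that the extremal geometry is a point-hyperplane geometry, or becomes one over a quadratic Galois extension. De Medts and Meulewaeter [DM] coordinatized E-algebras in all characteristics by cubic norm structures and quadrangular algebras, under geometric hypotheses and without classifying them.

There is also an algebraic approach. In characteristic 0, infinite-dimensional E-algebras are finitary by Brešar and Fernández López [BF], so they appear in Baranov's list [Ba]. Zelmanov's classification of simple Lie algebras with a finite grading [Ze] applies to E-algebras in characteristic $0$ or $p>7$; see [FL].

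### Results

**Theorem A.** *Let $F$ be any field. Up to isomorphism, the infinite-dimensional E-algebras over $F$ are exactly the following. In each case $V$ is infinite-dimensional and the form or pairing is nondegenerate.*

1. $\mathfrak{fsl}(V,\Pi)$, *for a dual pair of vector spaces $V,\Pi$.*
2. $\mathfrak{fsu}(V,h)$, *for an isotropic skew-Hermitian form over a separable quadratic field extension of $F$.*
3. $\mathfrak{fsp}(V,B)$, *for an alternating form, where $\operatorname{char}F\ne2$.*
4. $\mathfrak{fso}(V,B)$, *for a symmetric form with a totally isotropic plane, where $B$ is alternating if $\operatorname{char}F=2$.*
5. $\mathfrak s(V,h)$, *for an isotropic trace-valued skew-Hermitian form over a quaternion division $F$-algebra with its standard involution.*

*All five are instances of the construction $\mathfrak s(V,h)$ of Section 3. Every isomorphism between two such algebras is induced by a semilinear similitude of the underlying skew-Hermitian spaces.*

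Here $\mathfrak{fso}(V,B)$ is the derived algebra of the span of the operators $u\wedge v=uB(v,\cdot)-vB(u,\cdot)$.

By [CIR, Theorem 1.1], which has no dimension hypothesis, a simple Lie algebra of characteristic $\ne2,3$ with a pure extremal element is an E-algebra or the 5-dimensional Witt algebra. This gives the following.

**Corollary.** *In characteristic $\neq2,3$, an infinite-dimensional simple Lie algebra containing one pure extremal element is on the list of Theorem A.*

**Theorem B.** *If $L$ is a finite-dimensional E-algebra over any field $F$, then $L\otimes\overline F$ is a simple quotient of a Chevalley algebra.*

**Proposition C.** *Let $L$ be an E-algebra of characteristic 2. Over a Galois extension of degree at most 2, there are extremal elements $y,z$ with $\ell_y(z)=0$ and $[y,z]\ne0$.*

For such a pair, $y$ and $[y,z]$ span an extremal line [CI1]. Thus Proposition C extends [CO, Theorem 1.2] to characteristic 2, where the symplectic alternative disappears.

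**What is new.** Theorem A removes the geometric hypotheses of [CO] and the characteristic restrictions of the algebraic approach. To my knowledge, no such classification was available in characteristics 2, 3, 5 and 7. Much of Theorem B is already covered by the work above. It is included because it has no exceptions and follows quickly from our method. We do not enumerate the finite-dimensional $F$-forms.

The proof uses neither buildings nor Jordan theory. Over $\overline F$, we repeatedly enlarge a root grading by adjoining homogeneous extremal elements. To descend to $F$, we recover the associative envelope of $L$ intrinsically, as the algebra generated by $\operatorname{ad}L$ modulo operators of finite rank.

## 2. Preliminaries

Let $L$ be an E-algebra. We use the following facts from [CI1, Lemmas 15 and 16, Propositions 20 and 22], with signs adapted to our convention.

**(P1)** $L$ is spanned by extremal elements. It has a symmetric invariant bilinear form with $\langle x,a\rangle=\ell_x(a)$ for all extremal $x$. The form is nondegenerate by simplicity. Isomorphisms preserve it, since a pure $x$ determines $\ell_x$.

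**(P2)** For extremal $x$, the map $\exp(x):a\mapsto a+[x,a]-\langle x,a\rangle x$ is an automorphism.

**(P3)** A *hyperbolic pair* is a pair of extremal elements $x,y$ with $\langle x,y\rangle=1$. It defines a $\mathbb Z$-grading $L=\bigoplus_{i=-2}^2L^i$, its *5-grading*. With $U=\{x,y,[x,y]\}^\perp$, we have
$$L^2=Fx,\quad L^1=[x,U],\quad L^0=N_L(Fx)\cap N_L(Fy),\quad L^{-1}=[y,U],\quad L^{-2}=Fy.$$
The element $[x,y]$ acts on $L^i$ as the scalar $i$. Hence $\operatorname{ad}x:L^{-1}\to L^1$ and $\operatorname{ad}y:L^1\to L^{-1}$ are mutually inverse.

Taking $a=x$ in (2) gives $\langle x,x\rangle=0$. Direct calculation then shows that
$$n_{x,y}=\exp(x)\exp(-y)\exp(x)$$
sends $x$ to $-y$ and $y$ to $-x$. It acts as $-\operatorname{ad}y$ on $L^1$ and as $\operatorname{ad}x$ on $L^{-1}$. It sends $a\in L^0$ into $a+F[x,y]$.

**Lemma 2.1.** *For every field extension $k/F$, the algebra $L\otimes k$ is an E-algebra.*

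*Proof.* Pure extremal elements remain so. By [Ja, Ch. X, §1], it suffices to show that the centroid is $F$. Fix a hyperbolic pair $x,y$. It is enough to show that each centroid element $c$ preserves $Fx$. Indeed, some $c-\lambda$ then has a nonzero kernel, and this kernel is an ideal.

In characteristic $\ne2$, the line $Fx$ is the image of $(\operatorname{ad}x)^2$.

In characteristic 2 we have $L^{-1}\ne0$, since otherwise $x,y,[x,y]$ span a nilpotent ideal. By (2), if $x$ and $[x,a]$ are independent, their span is the image of
$$\operatorname{ad}x\operatorname{ad}a\operatorname{ad}x-\langle x,a\rangle\operatorname{ad}x.$$
Taking $a=y$ and $0\neq a\in L^{-1}$ gives two $c$-stable planes that meet in $Fx$. ∎

*Proof of Proposition C.* Since $L$ is perfect, there are extremal $x,y_0,z$ with $\langle[x,y_0],z\rangle\ne0$. As in [CF2], consider
$$\langle\exp(tx)y_0,z\rangle=\langle y_0,z\rangle+t\langle[x,y_0],z\rangle-t^2\langle x,y_0\rangle\langle x,z\rangle.\tag{3}$$
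In characteristic 2 its derivative is a nonzero constant. It therefore has a root $t_0$ in a Galois extension of degree at most 2.

Put $y=\exp(t_0x)y_0$. Then $\langle y,z\rangle=0$, and $[x,y]=[x,y_0]$ by (1). Thus $\langle x,[y,z]\rangle\ne0$. ∎

## 3. The finitary algebras

Let $C$ be an associative composition algebra over $F$. This means that $C$ is $F$ (allowed only in characteristic $\neq2$), a quadratic étale algebra, or a quaternion algebra. Write $c\mapsto\bar c$ for its standard involution. The trace $T(c)=c+\bar c$ maps $C$ onto $F$.

By a *space* we mean a right $C$-module $V$, infinite-dimensional over $F$, with a nondegenerate biadditive form $h:V\times V\to C$ satisfying
$$h(uc,vd)=\bar c\,h(u,v)\,d,\qquad h(v,u)=-\overline{h(u,v)},\qquad h(v,v)\in\{c-\bar c:c\in C\}.$$
We also require that $V$ contain a *Witt pair*: vectors $u,v$ with $h(u,u)=h(v,v)=0$ and $h(u,v)=1$.

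A *semilinear similitude* $V\to V'$ is a bijection $\varphi$, semilinear for an $F$-algebra isomorphism $\sigma:C\to C'$, such that $h'(\varphi u,\varphi v)=\lambda\sigma(h(u,v))$ for a fixed $\lambda\in F^\times$.

Let $u\otimes v$ denote the operator $w\mapsto uh(v,w)$. These operators span an associative algebra $A=A(V,h)$, with adjoint involution $(u\otimes v)^*=-v\otimes u$. Put
$$K=\{a-a^*:a\in A\},\qquad \mathfrak s=\mathfrak s(V,h)=[K,K].$$
The Lie algebra $K$ is spanned by the elements $p(u,v)=u\otimes v+v\otimes u$. For $s\in K$ we have
$$[s,p(u,v)]=p(su,v)+p(u,sv).$$

The five kinds of $C$ give the five families.

* If $C=F$, then $\mathfrak s=\mathfrak{fsp}(V,h)$.
* If $C=F\times F$, its idempotents split $V$ into a dual pair $V_1,V_2$. Restriction to $V_1$ identifies $K$ with $V_1\otimes_FV_2$ and $\mathfrak s$ with $\mathfrak{fsl}(V_1,V_2)$.
* If $C=M_2(F)$, then $V=W\oplus W$ and $h(u,v)=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)(B(u_i,v_j))_{ij}$ for a symmetric form $B$ on $W$. The condition on $h(v,v)$ says that $B$ is alternating in characteristic 2. The operator $u\otimes u$ acts on $W$ as $u_1\wedge u_2$, and $\mathfrak s=\mathfrak{fso}(W,B)$.
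* The division algebras of dimensions 2 and 4 give families 2 and 5.

Call $u\otimes u$ *standard* if $u$ belongs to a Witt pair.

**Proposition 3.1.** *The algebra $\mathfrak s$ is an E-algebra of codimension at most 1 in $K$. The standard elements are pure extremal and span $\mathfrak s$. Moreover, $\mathfrak s$ generates the associative algebra $A$.*

*Proof.* The construction commutes with field extension. Over $\overline F$, exhaust $V$ by finite-dimensional nondegenerate submodules. This writes $\mathfrak s$ as a directed union of algebras $\mathfrak{sp}_{2n}$, or $\mathfrak{sl}_n$ with $n\ne0$ in $F$, or $\mathfrak{fso}(\overline F^{2n},B)$ with $n\ge5$ odd. All of these are simple. In characteristic 2 the last is the simple algebra of type $D_n$ and dimension $2n^2-n-1$; see [Ho]. Each has codimension at most 1 in the corresponding $K$. This proves simplicity and the codimension bound.

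Fix a Witt pair $u,v$. Put $H=uC+vC$ and $V_0=H^\perp$, so that $V=H\oplus V_0$. The values of $h$ on $V_0$ span a nonzero ideal of $C$ stable under the involution, so they span $C$. For $w,w'\in V_0$,
$$[p(u,v),p(u,w)]=-p(u,w),\qquad [p(u,w),p(u,w')]=T(h(w,w'))\,u\otimes u.$$
Hence $p(u,V_0)$ and $x=u\otimes u$ lie in $\mathfrak s$. So do $p(v,V_0)$ and $y=-v\otimes v$.

We have $x^2=0$ and $x(a-a^*)x=T(h(u,au))x$. Expanding commutators now gives (1) and (2), with $\ell_x$ defined by $xsx=\ell_x(s)x$. The element $x$ is pure because $[x,[y,[x,p(v,w)]]]=p(u,w)\neq0$ for $0\ne w\in V_0$.

Given $w\in V_0$, write $h(w,w)=c-\bar c$ and put $z=v+w+uc$. Then $u,z$ is a Witt pair, and
$$[x,z\otimes z]=-[x,y]+p(u,w)+T(c)x.$$
So the subalgebra generated by the standard elements contains $p(u,V_0)$, and likewise $p(v,V_0)$. Their sum $p(H,V_0)$ is normalized by $p(H,H)$ and $p(V_0,V_0)$. The subalgebra it generates is therefore an ideal of $K$, and so equals $\mathfrak s$.

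For standard $x$, the operator $1+x$ is an isometry with inverse $1-x$. Conjugation by it permutes the standard elements and sends $s$ to $s+[x,s]-\ell_x(s)x$. Thus the span of the standard elements is closed under brackets, and equals $\mathfrak s$.

Finally, $p(u,w)(v\otimes v)=w\otimes v$ and $p(v,w)(u\otimes u)=-w\otimes u$ for $w\in V_0$. These operators and their adjoints span $V_0\otimes H$ and $H\otimes V_0$. Their products span $V_0\otimes V_0$ and $H\otimes H$. ∎

For any Lie algebra $L$, let $M(L)$ be the span of all nonempty products of operators $\operatorname{ad}a$. Define
$$\mathcal A(L)=M(L)/\{m\in M(L):m\text{ has finite rank}\}.$$

**Proposition 3.2.** *The map $s\mapsto\operatorname{ad}s$ extends to an isomorphism $A\cong\mathcal A(\mathfrak s)$.*

*Proof.* For $a\in A$, define $\rho(a):K\to K$ by $\rho(a)s=as+sa^*$. Then $\rho(a)=\operatorname{ad}a$ for $a\in K$, and
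$$(\rho(a)\rho(b)-\rho(ab))s=asb^*+bsa^*.$$
The spaces $aAb^*$ and $bAa^*$ are finite-dimensional. So $\rho$ is a homomorphism modulo operators of finite rank.

Suppose $a\ne0$, and choose $u,u'$ with $c=h(au,u')\ne0$. The conditions $aw=0$ and $h(w,u')=0$ define a subspace of finite codimension in $V$. For $w$ in this subspace,
$$(\rho(a)p(u,w))u'=p(au,w)u'=wc.$$
The space $Vc$ is infinite-dimensional, since $VcC$ is either $V$ or one half of a dual pair. Thus $\rho(a)$ has infinite rank.

Since $\mathfrak s$ generates $A$ and has finite codimension in $K$, the result follows. ∎

**Lemma 3.3.** *Let $x,y$ be a hyperbolic pair in $\mathfrak s$. After multiplying $h$ by a scalar in $F^\times$, there is a Witt pair $u,v$ with $x=u\otimes u$ and $y=-v\otimes v$.*

*Proof.* By (1), (2) and Proposition 3.2, every extremal $z\in\mathfrak s$ satisfies $z^2=0$ and $zsz=\langle z,s\rangle z$ for $s\in\mathfrak s$. So $\exp(z)$ is conjugation by the isometry $1+z$.

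Choose a multiple $y_0$ of a standard element with $\langle x,y_0\rangle=1$. Then $x=-n_{x,y_0}(y_0)$ is a multiple of a standard element. The same argument applies to $y$.

After rescaling $h$, we have $x=u\otimes u$ and $y=-\lambda\,v\otimes v$. The equation $xyx=x$ gives $\lambda c\bar c=1$ for $c=h(u,v)$. Replace $v$ by $vc^{-1}$. ∎

## 4. Homogeneous extremal elements

**In Sections 4–6, $L$ is an E-algebra over an algebraically closed field $k$.**

We consider gradings $L=\bigoplus L_\mu$ by real vector spaces, with finitely many *weights* (indices with $L_\mu\neq0$). If $\Lambda$ is the group generated by the weights, the torus $\operatorname{Hom}(\Lambda,k^\times)$ acts by automorphisms. Hence $\langle L_\mu,L_\nu\rangle=0$ unless $\mu+\nu=0$, and $L_\mu,L_{-\mu}$ form a dual pair. Simplicity gives
$$L_0=\sum_{\mu\ne0}[L_\mu,L_{-\mu}]\tag{4}$$
for every nontrivial grading. By (P3), the 5-grading of a homogeneous hyperbolic pair consists of graded subspaces.

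**Lemma 4.1.** *In a $\mathbb Z$-grading, the highest and lowest nonzero components of an extremal element are extremal.*

*Proof.* Take $a,b$ homogeneous in (1) and (2). With $\ell_x=\langle x,\cdot\rangle$, both identities are quadratic in $x$. Compare their components of extreme degree. ∎

Fix an extremal element $x$, and let $Z_x$ be the nonempty set of extremal $z$ with $\langle x,z\rangle=1$. The filtration $X^i=\bigoplus_{j\ge i}L^j$ defined by $(x,z)$ does not depend on $z\in Z_x$, because
$$X^2=kx,\qquad X^1=kx+[x,x^\perp],\qquad X^0=(X^1)^\perp,\qquad X^{-1}=x^\perp.$$

For $z,z'\in Z_x$, decompose $z=\sum z^{(i)}$ in the 5-grading of $(x,z')$. Then $z^{(-2)}=z'$. Define
$$\delta_t(z',z)=\sum_{i=-2}^2t^{i+2}z^{(i)}\qquad(t\in k).$$
This curve lies in $Z_x$. Indeed, it equals $z'$ at $t=0$. For $t\ne0$ it is $t^2$ times the image of $z$ under the automorphism acting as $t^i$ in degree $i$.

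**Lemma 4.2.**

(a) *For $i\ge-1$ and $z\in Z_x$, the image of $Z_x\cap(z+X^i)$ in $L/X^{i+1}$ is an affine subspace.*

(b) *Let $y\in Z_x$, and let $a\in L^{-1}$ in the 5-grading of $(x,y)$. Some $z\in Z_x$ satisfies $z\equiv y+a\pmod{X^0}$.*

*Proof.* (a) If $z_1\equiv z_2\pmod{X^i}$, then
$$\delta_t(z_1,z_2)\equiv z_1+t^{i+2}(z_2-z_1)\pmod{X^{i+1}}.$$
Since $k$ is algebraically closed, the image contains the line through any two of its points.

(b) We first show that $Z_x$ spans $L$. Consider the elements $\exp(w_1)\cdots\exp(w_m)y$ with all $w_j$ extremal. Their span is stable under every $\exp(tw)$, hence under $\operatorname{ad}w$. It is therefore $L$.

The polynomial curve $y(t)=\exp(tw_1)\cdots\exp(tw_m)y$ satisfies $\langle x,y(0)\rangle=1$. So $y(t)$ lies in the span of $Z_x$ for almost all $t$, and hence for all $t$. Thus $Z_x$ spans $L$.

By (a), the projection of $Z_x$ to $L^{-1}$ is an affine subspace. It contains $0$ and spans $L^{-1}$, so it equals $L^{-1}$. ∎

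Part (b) is closely related to [DM, Theorem A].

**Lemma 4.3.** *Suppose $L$ is graded and $x\in L_\nu$. Let $i\ge-1$, and let $z\in Z_x$ be congruent modulo $X^i$ to an element of $L_{-\nu}$. Then $z$ is congruent modulo $X^i$ to an element of $Z_x\cap L_{-\nu}$. In particular, $Z_x\cap L_{-\nu}\ne\emptyset$.*

*Proof.* Let $\tau\in\operatorname{Hom}(\Lambda,k^\times)$ act on $L_\mu$ by $\tau(\mu+\nu)$. This action preserves $Z_x$ and the filtration. It therefore preserves the affine subspace $S$ of Lemma 4.2(a).

Take $s\in S$. The direction space of $S$ is graded and contains every $\tau s-s$. So it contains all components of $s$ of weight other than $-\nu$. Hence the component of weight $-\nu$ lies in $S$.

We can thus change $z$ modulo $X^i$ so that the hypothesis holds for $i+1$. Repeat until $X^3=0$. The last assertion follows because the hypothesis always holds for $i=-1$. ∎

## 5. Frames

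The use of several compatible 5-gradings follows [DM], where two are used.

A *frame* consists of a grading of $L$ by a Euclidean space $E$, and an irreducible root system $\Phi$ spanning $E$, with all roots of squared length 2. For each $\alpha\in\Phi$ we require a hyperbolic pair $e_\alpha\in L_\alpha$, $e_{-\alpha}\in L_{-\alpha}$ whose 5-grading gives $L_\mu$ the degree $(\mu,\alpha)$.

A single hyperbolic pair gives a frame of rank 1. In any frame, (P3) implies the following.

* Each $L_\alpha$ with $\alpha\in\Phi$ is one-dimensional.
* If $(\mu,\alpha)=1$, then $\operatorname{ad}e_{-\alpha}:L_\mu\to L_{\mu-\alpha}$ is bijective, with inverse $\operatorname{ad}e_\alpha$.
* The set of weights is invariant under the Weyl group.

Call a weight *extra* if it is not in $\Phi\cup\{0\}$. An extra weight $\mu$ satisfies $(\mu,\alpha)\in\{0,\pm1\}$ for all roots $\alpha$, so it is minuscule. The squared lengths of minuscule weights are
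$$A_{n-1}:\ \frac{i(n-i)}n\ \ (0<i<n),\qquad D_n:\ 1,\ \frac n4,\qquad E_6:\ \frac43,\qquad E_7:\ \frac32.\tag{5}$$
There are none for $E_8$.

**Lemma 5.1.** *Suppose an extremal element has extra weight $\nu$. Then there is a frame $(E',\Phi')$ with $E\subseteq E'$ isometrically and $\Phi\subsetneq\Phi'$, in which some root projects orthogonally onto $\nu$.*

*Proof.* By Lemma 4.3 there is a hyperbolic pair $x\in L_\nu$, $y\in L_{-\nu}$. Refine the grading by its 5-grading, and let $E'\subseteq E\oplus\mathbb R$ be the span of the new weights.

Let $\Phi'$ consist of the new weights $\beta$ for which $L_\beta\times L_{-\beta}$ contains a hyperbolic pair whose 5-grading is given by a linear form $\beta^\vee$ on $E'$. Such a pair is unique up to scaling, so $\beta^\vee$ is well defined. The set $\Phi'$ contains the new weight $\alpha'$ of each $e_\alpha$ and the new weight $\xi$ of $x$. The corresponding linear forms have no common nonzero zero in $E'$.

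For $\beta\in\Phi'$, put $s_\beta(\mu)=\mu-\beta^\vee(\mu)\beta$. The automorphism $n_{e_\beta,e_{-\beta}}$ maps $L_\mu$ onto $L_{s_\beta(\mu)}$. This follows from the formulas in Section 2, once we note that it fixes $L_\mu$ when $\mu\neq0$ and $\beta^\vee(\mu)=0$. In that case $L_\mu$ commutes with, and is orthogonal to, $e_{\pm\beta}$.

Consequently the $s_\beta$ preserve both $\Phi'$ and the finite spanning set of weights. They generate a finite group. For an invariant inner product we have $\beta^\vee=2(\cdot,\beta)/(\beta,\beta)$. Thus $\Phi'$ is a root system, and the $\alpha'$ together with $\xi$ span $E'$.

This spanning set is connected under non-orthogonality, because $\Phi$ is irreducible and $\nu\ne0$. So $\Phi'$ is irreducible. Also $|\beta^\vee(\gamma)|\le1$ for $\gamma\ne\pm\beta$, so $\Phi'$ is reduced and simply laced. Normalize its roots to have squared length 2.

Then $(\alpha',\beta')=(\alpha,\beta)$ and $(\xi,\alpha')=(\nu,\alpha)$ for $\alpha,\beta\in\Phi$. So $\alpha\mapsto\alpha'$ extends to an isometric embedding, and $\xi$ projects onto $\nu$. ∎

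**Lemma 5.2.** *Either $L$ has a frame of rank at least 2, or $\operatorname{char}k\ne2$ and $L\cong\mathfrak{fsp}(V,B)$.*

*Proof.* Suppose $x,z$ are extremal, with $\langle x,z\rangle=0$ and $[x,z]\ne0$. Then $z\in X^{-1}$. If $z\in X^0$, then $[z,x]=cx$ with $c\neq0$. This contradicts $[z,[z,x]]=0$. So, in a rank-one frame through $x$, the lowest component of $z$ has degree $-1$. Lemmas 4.1 and 5.1 give a frame of rank at least 2.

Otherwise, orthogonal extremal elements commute, and $\operatorname{char}k\neq2$ by Proposition C. Then:

1. Any two extremal elements commute or generate $\mathfrak{sl}_2$.
2. If $x,y,z$ are extremal and $[x,y]\ne0$, some extremal element of the subalgebra generated by $x,y$ commutes with $z$.

For the second statement, take $x$ if $\langle x,z\rangle=0$, and otherwise use a root of (3). By [CF2, Theorem 1.1], an E-algebra of characteristic $\ne2$ with these two properties is finitary symplectic. ∎

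**Lemma 5.3.** *Let $\mu$ be an extra weight of a frame of rank at least 2.*

(a) *If $|\mu|^2\notin\{1,2/3\}$, some extremal element has an extra weight $\nu$. If $|\mu|>1$, we may take $|\nu|\ge|\mu|$.*

(b) *If $\dim L_\mu\ge2$, some extremal element has an extra weight.*

(c) *If $\operatorname{char}k=2$ and $\alpha$ is a root with $(\mu,\alpha)=1$, then $[a,[e_{-\alpha},a]]=0$ for all $a\in L_\mu$.*

*Proof.* Take any root $\alpha$ with $(\mu,\alpha)=1$, and put $e=e_\alpha$, $f=e_{-\alpha}$. We have $\mu\notin\mathbb R\alpha$, since $\alpha/2$ has inner product $1/2$ with some root.

Call $z\in Z_e$ a *string* if all its components have weights in $-\alpha+\mathbb R\mu$. Considering degrees in the 5-grading, a string has the form
$$z=f+z_1+z_2+z_3,\qquad z_j\in L_{j\mu-\alpha}.$$
There is no term $z_4$ because $4\mu-\alpha\ne\alpha$. Every element of $L_{\mu-\alpha}$ occurs as $z_1$: apply Lemma 4.2(b), and then Lemma 4.3 with $i=0$ to the grading by $E/\mathbb R\mu$.

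If $z_1\ne0$, the last nonzero component $z_j$ is extremal by Lemma 4.1. Its weight $\nu=j\mu-\alpha$ is nonzero. If $\nu$ is a root, then $j\neq1$, since $\mu-\alpha$ is a reflection of $\mu$. The equation $|\nu|^2=2$ then gives $|\mu|^2=2/j$. Moreover,
$$|\nu|^2-|\mu|^2=(j-1)\big((j+1)|\mu|^2-2\big).$$
This proves (a).

Suppose (b) fails. Then all strings with $z_1\ne0$ end at the same root $\gamma=j\mu-\alpha$, where $j=2/|\mu|^2$. So $N(z)=\langle z,e_{-\gamma}\rangle$ is nonzero on all of them.

Take strings $z,z'$ with $z_1,z_1'$ independent. Each $\delta_t(z',z)$ is a string, and its component of weight $\mu-\alpha$ is $z_1'+t(z_1-z_1')\ne0$. Thus the polynomial $N(\delta_t(z',z))$ has no zero and is constant. Hence $N(z)=N(z')$.

The same reasoning applies with $z$ replaced by $\delta_s(f,z)$. It gives $s^jN(z)=N(z')$ for all $s\in k^\times$, a contradiction. This proves (b).

For (c), take a string with $z_1=[f,a]$. We have $[z_2,e]\in L_{2\mu}=0$ and $[z_2,[f,e]]=0$. Therefore the degree-zero component of $[z,[z,e]]=-2z$ reads $[a,[f,a]]=-2z_2$. ∎

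## 6. Classification over an algebraically closed field

We use a standard uniqueness principle from the theory of local Lie algebras of Kac and Kantor.

**Lemma 6.1.** *Let $M,M'$ be $\mathbb Z$-graded Lie algebras generated in degrees $\pm1$, with $M'$ simple. Suppose linear bijections $M_{\pm1}\to M'_{\pm1}$ preserve $[[a,b],c]$ for $a\in M_1$, $b\in M_{-1}$, $c\in M_{\pm1}$. Then they extend to a surjective homomorphism $M\to M'$.*

*Proof.* Let $\Gamma_{\pm1}\subset M\oplus M'$ be their graphs. These are normalized by $\Gamma_0=[\Gamma_1,\Gamma_{-1}]$. By the Jacobi identity, the sum $\Gamma$ of $\Gamma_0$ and the subalgebras generated by $\Gamma_1$ and by $\Gamma_{-1}$ is a subalgebra. It projects onto both factors. The ideal $\Gamma\cap M'$ of $M'$ is zero in degrees $\pm1$, so it is zero. Thus $\Gamma$ is the graph of the required map. ∎

**Lemma 6.2.** *In a frame of rank at least 2, let $\mu\ne0$, $a\in L_\mu$ and $b\in L_{-\mu}$.*

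(a) *If $c\in L_\nu$ and either $\mu$ or $\nu$ is a root, then $[[a,b],c]=(\mu,\nu)\langle a,b\rangle c$.*

(b) *Suppose $\mu$ is extra, $\alpha$ is a root with $(\mu,\alpha)=1$, and $c\in L_\mu$. Then*
$$[[a,b],c]=\langle a,b\rangle c+\langle c,b\rangle a-[e_\alpha,[b,[a,[e_{-\alpha},c]]]].\tag{6}$$

(c) *Suppose also that $\gamma=2\mu-\alpha$ is a root. Define $B$ on $L_\mu$ by $[a,[e_{-\alpha},c]]=B(a,c)e_\gamma$. Then $B$ is symmetric and nondegenerate, and is alternating in characteristic 2. There is a linear bijection $L_{-\mu}\to L_\mu$, $b\mapsto\tilde b$, with $B(c,\tilde b)=\langle c,b\rangle$, and*
$$[[a,b],c]=\langle a,b\rangle c+\langle c,b\rangle a-B(a,c)\tilde b.\tag{7}$$

*Proof.* (a) If $\mu$ is a root, this is (P3). If $\nu$ is a root, use
$$\langle[[a,b],e_\nu],e_{-\nu}\rangle=\langle[[e_\nu,e_{-\nu}],a],b\rangle.$$

(b) Write $e=e_\alpha$, $f=e_{-\alpha}$ and $c'=[f,c]$, so that $c=[e,c']$. By (a),
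$$[[a,b],c]=\langle a,b\rangle c+[e,[a,[b,c']]]-[e,[b,[a,c']]].$$
The element $[b,c']$ lies in $kf$. Pairing it with $e$ gives $[b,c']=-\langle c,b\rangle f$. Hence the middle term is $\langle c,b\rangle a$.

(c) The form $B$ is symmetric because $[a,c]\in L_{2\mu}=0$. It is alternating in characteristic 2 by Lemma 5.3(c).

From $|\gamma|^2=2$ we get $|\mu|^2=1$ and $(\mu,\gamma)=1$. Therefore $b\mapsto\tilde b=[e,[b,e_\gamma]]$ is a composite of two bijections. Since $[c,e_\gamma]=0$, part (a) gives
$$B(c,\tilde b)e_\gamma=[c,[b,e_\gamma]]=[[c,b],e_\gamma]=\langle c,b\rangle e_\gamma.$$
So $B$ is nondegenerate, and (6) becomes (7). ∎

**Proposition 6.3.** *If $\dim L=\infty$, then $L\cong\mathfrak s(V,h)$ for a space over $k$.*

*Proof.* By Lemma 5.2 we may assume there is a frame of rank at least 2. In any such frame, (4) shows that some extra weight space is infinite-dimensional. By Lemmas 5.3(b) and 5.1, the number of roots can always be increased. There are therefore frames of rank at least 9, and these have type $A$ or $D$.

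*Step 1: the weights.*

**Case D: some frame has type $D_n$ with $n\ge9$.** Fix it. A half-spin weight has squared length greater than 2. If one occurred, Lemmas 5.3(a) and 5.1 would give a root whose orthogonal projection has squared length greater than 2. This is impossible. So the extra weights are exactly the $\pm\varepsilon_i$.

**Case A: there is no such frame.** Fix a frame of type $A_{n-1}$ with $n\ge10$. Write its roots as $\varepsilon_i-\varepsilon_j$, where $\sum\varepsilon_i=0$. Every enlargement has type $A$, and $\Phi$ is the subsystem on a subset of its coordinates. The projections of the new roots are thus $0$ or $\pm\varepsilon_i$, which have length less than 1. By Lemmas 5.3(a) and 5.1, no extra weight has length greater than 1. By (5), the extra weights are again exactly the $\pm\varepsilon_i$.

In Case A the grading lifts to $\mathbb Z^n$, with the $\varepsilon_i$ as basis. Indeed, the lifted weights have coordinate sums $0$ or $\pm1$. The discrepancy in a relation $\mu+\nu=\rho$ is a multiple of $(1,\dots,1)$ with coordinate sum at most 3 in absolute value, so it vanishes.

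*Step 2: generators.* In both cases, define a $\mathbb Z$-grading by $\deg\varepsilon_i=n+1-i$. The weights of degree 1 are
$$\sigma_i=\varepsilon_i-\varepsilon_{i+1}\quad(i<n),\qquad \sigma_n=\varepsilon_n.$$
The only weight of degree 0 is zero. Hence $[L_{\sigma_i},L_{-\sigma_j}]=0$ for $i\ne j$.

The spaces $L_{\pm\sigma_i}$ generate $L$. The bijections $\operatorname{ad}e_{\pm\sigma_i}$ for $i<n$ produce all $L_{\varepsilon_i-\varepsilon_j}$ and $L_{\pm\varepsilon_i}$. In Case D, for $\gamma=\varepsilon_i+\varepsilon_j$, the pairing
$$\langle[a,c],e_{-\gamma}\rangle=\langle a,[c,e_{-\gamma}]\rangle$$
on $L_{\varepsilon_i}\times L_{\varepsilon_j}$ is nondegenerate. So $L_\gamma$ is generated, and likewise $L_{-\gamma}$. Finally use (4).

*Step 3: comparison.* Lemma 6.2 gives all products $[[a,b],c]$ with $a,c$ of degree 1 and $b$ of degree $-1$. Those with $c$ of degree $-1$ follow by invariance of the form.

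In Case A the last term of (6) vanishes, since $2\mu-\alpha$ is not a weight. So the products depend only on the dual pair $L_{\varepsilon_n},L_{-\varepsilon_n}$. In Case D, by (7), they depend only on $W=L_{\varepsilon_n}$ and its form $B$, up to a scalar.

The same data arise in the following E-algebras.

* In Case A, take $\mathfrak{fsl}(k^n\oplus L_{-\varepsilon_n},\,(k^n)^*\oplus L_{\varepsilon_n})$. Its root vectors are the off-diagonal matrix units on $k^n$, and its invariant form is the trace form.
* In Case D, take $\mathfrak{fso}(k^{2n}\perp W)$, where $k^{2n}$ has a hyperbolic basis $b_{\pm i}$. Its root vectors are the $\pm b_i\wedge b_j$ with $j\ne\pm i$. Its $\varepsilon_n$-space is $b_n\wedge W$. The identity $[b_n\wedge w,b_1\wedge w']=B(w,w')\,b_1\wedge b_n$ shows that the form of Lemma 6.2(c) is a multiple of $B$.

In each model the diagonal torus grading is a frame with the same weights as that of $L$, as one reads off from (P3). Steps 2 and 3 therefore apply to the model too. Lemma 6.1 shows that it is isomorphic to $L$. ∎

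### Proof of Theorem B

By Lemmas 2.1 and 5.2, we may work over $k=\overline F$ and assume there is a frame of rank at least 2. Choose one with the largest number of roots, and let $\Psi$ be its set of nonzero weights. By Lemmas 5.1 and 5.3, every extra weight has multiplicity 1 and squared length $1$ or $2/3$.

For $\mu\in\Psi$ choose $e_\mu\in L_\mu$ with $\langle e_\mu,e_{-\mu}\rangle=1$. Let $\chi_\mu(\nu)$ be the eigenvalue of $[e_\mu,e_{-\mu}]$ on $L_\nu$. The function $\chi_\mu$ is odd, and is additive on pairs of weights with nonzero bracket. Also $\chi_\mu(\nu)=(\mu,\nu)$ if $\mu$ or $\nu$ lies in $\Phi$. By (5) there are three cases.

*Case 1: $\Psi=\Phi$.* The vectors for the simple roots and their negatives generate $L$. By Lemma 6.1, $L$ is a quotient of the Chevalley algebra of type $\Phi$.

*Case 2: $\Phi=D_n$, $n\ge3$, with extra weights of length 1.* Let $\nu$ be extra and $(\nu,\alpha)=1$. Then $\gamma=2\nu-\alpha$ is a root. The one-dimensional space $L_\nu$ has no nondegenerate alternating form, so $\operatorname{char}k\ne2$ by Lemma 6.2(c).

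Since $[e_{-\gamma},[e_{-\alpha},L_\nu]]=L_{-\nu}$, we obtain $2\chi_\mu(\nu)=(\mu,\alpha+\gamma)$. Hence $\chi_\mu(\nu)=(\mu,\nu)$ throughout $\Psi$.

The extra weights form one Weyl orbit, unless $n=4$, where three orbits are available. If two occur, choose $\mu,\nu$ from them with $(\mu,\nu)=-1/2$. Then $\nu-\mu$ is not a weight and $\chi_\mu(\nu)\ne0$. So $[e_\mu,e_\nu]\ne0$, and the third orbit occurs. Thus $\Psi$ has type $B_n$ or $F_4$.

*Case 3: $\Phi=A_2$ and $\Psi=G_2$.* First suppose $[L_\mu,L_\nu]=0$ whenever $\mu,\nu,\mu+\nu$ are all extra. Then the grading lifts to $\mathbb Z^3$, and Step 2 above applies with $n=3$. By Lemma 6.2, the weights $\sigma_1,\sigma_2,\sigma_3$ give the Cartan matrix of $A_3$. So $L$ is a quotient of $\mathfrak{sl}_4$.

Otherwise $[L_\mu,L_{\mu-\alpha}]\ne0$ for some extra $\mu$ and root $\alpha$ with $(\mu,\alpha)=1$. Lemma 5.3(c) gives $\operatorname{char}k\ne2$. The root $\gamma=3\mu-\alpha$ satisfies $(\mu,\gamma)=1$, and
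$$2\chi_\mu(\mu)-1=\chi_\mu(2\mu-\alpha)=-\chi_\mu(\mu-\gamma)=1-\chi_\mu(\mu).$$
Hence $\operatorname{char}k\ne3$ and $\chi_\mu(\mu)=2/3=(\mu,\mu)$. Take $\mu,-\alpha$ as simple roots of $\Psi$.

It remains to treat $B_n$, $F_4$ and this last $G_2$ case. The Chevalley algebra $\mathfrak g(\Psi)$ is simple in the characteristics just obtained. For simple $\sigma\in\Psi$, the elements $e_\sigma$ and $2e_{-\sigma}/(\sigma,\sigma)$ have the same triple products as its standard generators. By Lemma 6.1, the subalgebra $S$ they generate maps onto $\mathfrak g(\Psi)$.

Each root space of $\mathfrak g(\Psi)$ is spanned by an iterated bracket of generators, and that bracket must be nonzero in $S$. So $S$ contains every $L_\nu$ with $\nu\in\Psi$. By (4), $S=L$, and therefore $L\cong\mathfrak g(\Psi)$. ∎

## 7. Descent: proof of Theorem A

The listed algebras are E-algebras by Proposition 3.1. Conversely, let $L$ be an infinite-dimensional E-algebra over $F$, and put $k=\overline F$. By Lemma 2.1 and Proposition 6.3, we may identify
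$$L\otimes k=\mathfrak s(V_k,h_k)\subset A_k=A(V_k,h_k),$$
where $V_k$ is a space over a composition $k$-algebra $C_k$. The argument below does not require $k/F$ to be separable.

**Descent of the associative algebra.** We have $M(L)\otimes k=M(L\otimes k)$. Suppose $\sum m_i\otimes\lambda_i$ has finite rank, with the $\lambda_i$ independent over $F$. Its image lies in $S\otimes k$ for some finite-dimensional $S\subset L$. Hence $m_i(L)\subseteq S$ for every $i$. It follows, using Proposition 3.2, that
$$\mathcal A(L)\otimes k=\mathcal A(L\otimes k)\cong A_k.$$

Thus the associative $F$-subalgebra $A$ of $A_k$ generated by $L$ is an $F$-form of $A_k$. It is stable under $*$, since $*$ acts as $-1$ on $L$. Put $K=\{a-a^*:a\in A\}$. The $F$-subspaces $L$ and $[K,K]$ of $A$ have the same $k$-span, so
$$L=[K,K].\tag{8}$$

**Descent of the space.** We use the classical reconstruction of a module from an idempotent. Choose a hyperbolic pair $x,y\in L$. By Lemma 3.3, we may assume $x=u\otimes u$ and $y=-v\otimes v$ for a Witt pair in $V_k$. Then $e=xy=-u\otimes v$ is an idempotent of $A$, and $eu=u$.

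The map $a\mapsto au$ gives bijections $A_ke\to V_k$ and $eA_ke\to uC_k$. Therefore
$$V=Au,\qquad C=\{c\in C_k:uc\in V\}$$
are $F$-forms of the vector spaces $V_k$ and $C_k$. Since $(au)c=a(uc)$, we have $VC\subseteq V$. So $C$ is a subalgebra. Being a form of $C_k$, it is an associative composition algebra, and $V$ is a right $C$-module.

For $a,b\in A$ we have
$$u\,h_k(au,bu)=xa^*bu\in V.\tag{9}$$
Hence $h_k$ restricts to a form $h:V\times V\to C$. Nondegeneracy and the condition on $h(w,w)$ descend by linear algebra. Also $u$ and $v=yu$ lie in $V$. Thus $(V,h)$ is a space.

Finally, $au\otimes bu=axb^*\in A$. So $A(V,h)\subseteq A$. Both span $A_k$, so they are equal. By (8), $L=\mathfrak s(V,h)$.

**Isomorphisms.** Let $\theta:\mathfrak s(V,h)\to\mathfrak s(V',h')$ be an isomorphism. By Proposition 3.2 it extends to an algebra isomorphism $\Theta:A(V,h)\to A(V',h')$. This commutes with the involutions, which act as $-1$ on the generating Lie algebras.

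Choose a Witt pair $u,v$ in $V$, and define $x,y,e$ as above. By Lemma 3.3, after rescaling $h'$ there is a Witt pair $u',v'$ with $\theta x=u'\otimes u'$ and $\theta y=-v'\otimes v'$.

Evaluation at $u$ identifies $Ae$ with $V$ and $eAe$ with $C$. By (9), the form becomes $(a,b)\mapsto xa^*b$. The same description holds for $V'$. Hence $\Theta$ induces an algebra isomorphism $C\to C'$ and a semilinear isometry $\varphi:V\to V'$, with
$$\theta(s)=\varphi s\varphi^{-1}\qquad(s\in\mathfrak s(V,h)).$$
For the original $h'$, the map $\varphi$ is a semilinear similitude. ∎
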